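\documentclass[11pt]{amsart}
\usepackage{amssymb,bm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newcommand\sym{\mathfrak S}
\newcommand\bi{{\bm i}}
\newcommand\bj{{\bm j}}
\newcommand\bs{{\bm s}}
\newcommand\bt{{\bm t}}
\newcommand\blam{{\bm\lambda}}
\newcommand\bmu{{\bm\mu}}
\newcommand\fs{\mathfrak s}
\newcommand\ft{\mathfrak t}
\newcommand\cT{\mathcal T}
\newcommand\cH{\mathcal H}
\newcommand\cR{\mathcal R}
\newcommand\hW{\widehat W}
\newcommand\hK{\widehat K}
\newcommand\sm{\mathsf m}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title[Cellularity of quantum wreath product algebras]{Cellularity of Quantum Wreath Product Algebras and their Cyclotomic Quotients}
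\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study deformations of the wreath product $A\wr\sym_n$ whose quadratic relation has coefficients in $A\otimes A$, together with their cyclotomic versions. We prove that if $A$ is cellular and certain explicit polynomials split over the ground ring, then these algebras are cellular, and cyclic cellular if $A$ is. Over a field, the splitting condition is also necessary. As a consequence, the generalized Hu algebras of every rank are cellular, which was previously known in rank two. We also show that for each $n\ge2$ there is a non-cellular algebra $A$ such that $A\wr\sym_n$ is cellular.
\end{abstract}

\maketitle

\section{Introduction}

Cellular algebras were defined by Graham and Lehrer \cite{GL}. Geetha and Goodman \cite{GG} called a cellular algebra \emph{cyclic cellular} when each cell module is generated by one element, and they proved that $A\wr\sym_n$ is cyclic cellular whenever $A$ is. Green \cite{Green} later showed that $A\wr\sym_n$ is cellular for every cellular algebra $A$ over a field, and Axtell \cite{Axtell} found another proof.

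This paper concerns deformations of $A\wr\sym_n$. In the quantum wreath products of Lai, Nakano and Xiang \cite{LNX1}, the simple transpositions are replaced by elements $H_i$ satisfying the braid relations and a relation
$$H_i^2=S_iH_i+Z_i,$$
where $S$ and $Z$ are elements of $A\otimes A$. We take $Z$ invertible and let the $H_i$ permute the tensor factors of $A^{\otimes n}$. We also adjoin commuting variables $X_1,\dots,X_n$ and impose a relation $f(X_1)=0$, where $f$ is a monic polynomial over the center of $A$. The resulting algebras $W_n$ include ordinary wreath products, Ariki--Koike algebras and their degenerate versions, generalized Hu algebras, and the cyclotomic algebras attached to symmetric algebras in \cite{Savage,RS}.

Each cell module of a cellular algebra $A$ determines two polynomials over the ground ring, one of degree $2$ and one of degree $\deg f$. Our main result, Theorem \ref{main}, says that $W_n$ is cellular if these polynomials split, and that it inherits cyclic cellularity from $A$. The ground ring may be any commutative ring, and the cellular basis is explicit. Over a field, and for $n\ge2$, the splitting condition is necessary as well. The theorems of Geetha--Goodman and Green are the case $S=0$, $Z=1$, $\deg f=1$.

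Two recent papers treat deformed cases. Hudak and Lai \cite{HL} consider the generalized Hu algebras, where $A$ is a Hecke algebra of type $A$ and $Z$ is a non-scalar central element. They prove cellularity for $n=2$ and leave $n>2$ open. We prove it for all $n$ (Corollary \ref{hu}). Mathas and Stroppel \cite{MS} take $A$ to be a Frobenius superalgebra, $S$ a multiple of its copairing element, and $Z$ and the coefficients of $f$ scalars. They show that a generalization of cellularity, called perfect respectability, passes from $A$ to the cyclotomic algebra. Their result covers superalgebras and non-cellular algebras, which ours does not, and they were the first to construct bases of Murphy type in their setting. Our theorem gives cellularity itself, needs no Frobenius structure, and allows non-scalar $Z$ and $f$.

As in Green's proof, we filter the algebra by the $\sym_n$--orbits of cell indices of $A^{\otimes n}$. The main point is that on each layer every element of $A\otimes A$ occurring in the relations acts as a scalar, or as a scalar times a transposition. The layer is then controlled by a tensor product of Ariki--Koike type algebras, and the theorem of Dipper, James and Mathas \cite{DJM} applies.

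In the last section we show that the wreath product theorem has no converse. For each $n\ge2$, there is an algebra $A$ that is not cellular for any involution, although $A\wr\sym_n$ is cellular (Theorem \ref{converse}).

\section{Cellular algebras}

\subsection{Definition of cellularity}
Throughout, $R$ is a non-zero commutative ring, and an involution is an $R$--linear anti-automorphism whose square is the identity. We use the terminology of \cite{GG}.

\begin{definition}
An $R$--algebra $A$ with involution $*$ is \emph{cellular} if there are a finite poset $\Gamma$, non-empty finite sets $\cT(\gamma)$, and an $R$--basis $\{c^\gamma_{s,t}:\gamma\in\Gamma,\ s,t\in\cT(\gamma)\}$ with the following properties, where $\bar A^\gamma$ is the span of the $c^{\gamma'}_{s,t}$ with $\gamma'>\gamma$.
\begin{enumerate}
\item For $a\in A$ we have $ac^\gamma_{s,t}\equiv\sum_v r^s_v(a)c^\gamma_{v,t}\bmod\bar A^\gamma$, with coefficients independent of $t$.
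\item $(c^\gamma_{s,t})^*\equiv c^\gamma_{t,s}\bmod\bar A^\gamma$.
\end{enumerate}
It is \emph{strictly cellular} if (2) is an equality, as required in \cite{GL}.
\end{definition}

The coefficients in (1) define the cell module $\Delta^\gamma$, with basis $\{c_s\}$. The algebra is \emph{cyclic cellular} if all the $\Delta^\gamma$ are cyclic. Let $A^\gamma$ be the span of the $c^{\gamma'}_{s,t}$ with $\gamma'\ge\gamma$. The map $c^\gamma_{s,t}\mapsto c_s\otimes c_t^*$ identifies $A^\gamma/\bar A^\gamma$ with the bimodule $\Delta^\gamma\otimes(\Delta^\gamma)^*$, in which $a(x\otimes y^*)b=ax\otimes(b^*y)^*$. The bilinear form on $\Delta^\gamma$ is defined by $c^\gamma_{s,t}\,x=\langle c_t,x\rangle c_s$.

Over a field, the cell modules with non-zero form have simple quotients $\Delta^\gamma/\operatorname{rad}\langle\,,\rangle$. These are absolutely simple and form a complete list of simple modules. The algebra is semisimple exactly when all the forms are non-degenerate. See \cite[Theorems 3.4 and 3.8]{GL}.

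\subsection{Tensor powers}
Let $A$ be cellular and put $B=A^{\otimes n}$. Then $B$ is cellular for the product order on $\Gamma^n$. Its basis elements $c^\bi_{\bs,\bt}$ and cell modules $\Delta^\bi$, for $\bi\in\Gamma^n$ and $\bs,\bt\in\cT(\bi)=\prod_j\cT(i_j)$, are tensor products of those of $A$. The group $\sym_n$ acts by place permutations, and $w(c^\bi_{\bs,\bt})=c^{w\bi}_{w\bs,w\bt}$. We write $s_j=(j,j+1)$, and $|w|$ for the length of $w$.

Fix a listing $\gamma_1,\dots,\gamma_r$ of $\Gamma$. We identify an $\sym_n$--orbit in $\Gamma^n$ with the composition $\alpha=(\alpha_1,\dots,\alpha_r)$ that records how often each $\gamma_k$ occurs. The orbit contains the sorted sequence $\bi(\alpha)=(\gamma_1^{\alpha_1},\dots,\gamma_r^{\alpha_r})$, whose stabilizer is the Young subgroup $\sym_\alpha$.

Write $\alpha\ge\alpha'$ if $\bi\ge\bj$ for some $\bi\in\alpha$ and $\bj\in\alpha'$. Since permutations have finite order, $w\bi\ge\bi$ forces $w\bi=\bi$. Hence this is a partial order, and $\bi>\bj$ implies strict inequality of the orbits. Let $B^\alpha$ be the span of the $c^\bi_{\bs,\bt}$ whose orbit is $\ge\alpha$, and $\bar B^\alpha$ the span of those whose orbit is $>\alpha$. These ideals are stable under $\sym_n$ and $*$, and
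\begin{equation}\label{Blayer}
B^\alpha/\bar B^\alpha\cong\bigoplus_{\bi\in\alpha}\Delta^\bi\otimes(\Delta^\bi)^*
\end{equation}
as bimodules.

\subsection{Central elements and teleporters}
Let $\sigma$ be the flip of $A\otimes A$. Borrowing a word from \cite{RS}, we call $U\in A\otimes A$ a \emph{teleporter} if $\sigma(U)=U$ and $Uy=\sigma(y)U$ for all $y\in A\otimes A$. For $U\in A\otimes A$, let $U_{ij}\in B$ denote $U$ placed in positions $i$ and $j$, and put $U_i=U_{i,i+1}$.

\begin{lemma}\label{tele}
Let $U,V,Y$ be teleporters and let $i,j,k$ be distinct. Then $UV=VU$ is central in $A\otimes A$, and
$$U_{ij}V_{jk}=U_{jk}V_{ik}=V_{ij}U_{jk}=U_{ik}V_{ij},\qquad Y_{ij}V_{ik}U_{jk}=U_{jk}V_{ik}Y_{ij}.$$
\end{lemma}

\begin{proof}
We have $UV=\sigma(V)U=VU$ and $UVy=\sigma^2(y)UV$. Moving the left factor past the right factor four times gives
$$U_{ij}V_{jk}=V_{ik}U_{ij}=U_{jk}V_{ik}=V_{ij}U_{jk}=U_{ik}V_{ij}.$$
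In particular, this product is symmetric in $U$ and $V$. Hence $Y_{ij}V_{ik}U_{jk}=V_{jk}U_{ik}Y_{ij}=U_{jk}V_{ik}Y_{ij}$.
\end{proof}

\begin{lemma}\label{scalars}
Let $A$ be cellular and $\gamma,\gamma'\in\Gamma$.
\begin{enumerate}
\item A central element of $A$ acts on $\Delta^\gamma$ as a scalar. A central element of $A\otimes A$ acts on $\Delta^\gamma\otimes\Delta^{\gamma'}$ as a scalar.
\item A teleporter acts on $\Delta^\gamma\otimes\Delta^{\gamma'}$ as zero if $\gamma\ne\gamma'$, and as a scalar multiple of the flip if $\gamma=\gamma'$.
\end{enumerate}
\end{lemma}

\begin{proof}
In each case we have $U\in B$ and $\tau\in\sym_n$, with $n\le2$, such that $Ub=\tau(b)U$ for all $b\in B$. In the bimodule \eqref{Blayer} this reads
$$Ux\otimes y^*=\tau x\otimes(U^*\tau y)^*\qquad(x,y\in\Delta^\bi).$$
Fix a basis vector $y$. If $\tau\bi\ne\bi$, the two sides lie in different summands, so $Ux=0$. If $\tau\bi=\bi$, take the coefficient of $y^*$ in the second factor. This gives $Ux=c\,\tau x$, with $c\in R$ independent of $x$.
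\end{proof}

\section{Quantum wreath products}

\subsection{Definition of the algebras}

\begin{definition}
A \emph{parameter system} $(Z,S,D,f)$ for an algebra $A$ with involution consists of
\begin{enumerate}
\item a central unit $Z\in A\otimes A$ with $\sigma(Z)=Z$,
\item two teleporters $S,D\in A\otimes A$, and
\item a monic polynomial $f$ of degree $\ell\ge1$ with coefficients in the center of $A$.
\end{enumerate}
We require that $Z$, $S$, $D$ and the coefficients of $f$ be fixed by $*$.
\end{definition}

Let $P=B[X_1,\dots,X_n]$, with $\sym_n$ permuting both the variables and the tensor factors. For $p\in R[X_1,\dots,X_n]$, put
$$\partial_i(p)=\frac{p-s_i(p)}{X_{i+1}-X_i},\qquad\text{and put}\qquad\beta_i=S_iX_{i+1}+D_i.$$
Let $f_1\in P$ be $f(X_1)$, with the coefficients placed in the first tensor factor.

\begin{definition}
The algebra $\hW_n$ is generated by the algebra $P$ and elements $H_1,\dots,H_{n-1}$, subject to the braid relations and
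\begin{align}
H_i^2&=S_iH_i+Z_i,\label{quad}\\
H_ib&=s_i(b)H_i&&(b\in B),\label{wreath}\\
H_ip&=s_i(p)H_i+\beta_i\partial_i(p)&&(p\in R[X_1,\dots,X_n]).\label{bern}
\end{align}
The \emph{cyclotomic quantum wreath product} $W_n$ is the quotient of $\hW_n$ by the two sided ideal generated by $f_1$.
\end{definition}

The relations are preserved by the involution that extends $*$ on $B$ and fixes every $H_i$ and $X_j$. So both algebras carry this involution. Since $H_i$ commutes with $S_i$ and $Z_i$, both $H_i$ and $H_i-S_i$ are invertible. Define $H_w$ by a reduced expression of $w$. Then $H_w^*=H_{w^{-1}}$, and $\cH=\sum_wBH_w$ is a subalgebra.

\subsection{Bases}
The two propositions below are known for the algebras of \cite{Savage,RS,MS}, and general criteria for the first are given in \cite{LNX1,LM}. We prove them for our parameters. The first proof uses the standard intertwining elements, and the second is modeled on \cite[Section 7.5]{Kle}.

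\begin{proposition}\label{pbw}
$\hW_n$ is a free left $P$--module with basis $\{H_w:w\in\sym_n\}$.
\end{proposition}

\begin{proof}
The relations show that the $H_w$ span. For independence, let $Q\supseteq P$ be obtained by inverting all $X_j-X_i$, and set
$$r_{ij}=\frac{S_{ij}X_j+D_{ij}}{X_j-X_i},\qquad\omega_{ij}=Z_{ij}+r_{ij}r_{ji}.$$
Then $r_{ij}+r_{ji}=S_{ij}$. By Lemma \ref{tele}, $\omega_{ij}=\omega_{ji}$ is central in $Q$. We claim that
\begin{align}
r_{13}r_{21}+r_{12}r_{23}&=r_{23}r_{13},\label{ra}\\
r_{13}r_{32}+r_{23}r_{12}&=r_{12}r_{13},\label{rb}\\
r_{12}r_{13}r_{23}&=r_{23}r_{13}r_{12},\label{rc}
\end{align}
and likewise for any three distinct indices. By Lemma \ref{tele}, the three products in \eqref{ra} are values of a single symmetric bilinear function of two teleporters. So it suffices to check \eqref{ra} when $S$ and $D$ are commuting scalars. With $y_j=SX_j+D$, it then reduces to
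$$-y_1(X_3-X_2)+y_2(X_3-X_1)=y_3(X_2-X_1),$$
which holds. Exchanging $2$ and $3$ in \eqref{ra} gives $r_{12}r_{31}+r_{13}r_{32}=r_{32}r_{12}$. This yields \eqref{rb}, because $r_{31}=S_{13}-r_{13}$, $r_{32}=S_{23}-r_{23}$ and $r_{12}S_{13}=S_{23}r_{12}$. Equation \eqref{rc} follows from the last identity in Lemma \ref{tele}.

On the free left $Q$--module with basis $\{v_w:w\in\sym_n\}$, define operators
$$\Phi_i(gv_w)=\begin{cases}s_i(g)v_{s_iw}&\text{if }w^{-1}(i)<w^{-1}(i+1),\\ \omega_{i,i+1}s_i(g)v_{s_iw}&\text{otherwise.}\end{cases}$$
Then $\Phi_ig=s_i(g)\Phi_i$ and $\Phi_i^2=\omega_{i,i+1}$. The product of the $\Phi_i$ along a reduced word for $u$ sends $gv_w$ to $u(g)\prod\omega_{u(a),u(b)}\,v_{uw}$, where the product is over the pairs $a<b$ with $u(a)>u(b)$ and $w^{-1}(a)>w^{-1}(b)$. This does not depend on the word, so the $\Phi_i$ satisfy the braid relations.

Let $H_i$ act as $\Phi_i+r_{i,i+1}$. Relations \eqref{wreath} and \eqref{bern} are immediate, as is the commutation of distant $H_i$. Relation \eqref{quad} follows from $r_{ij}+r_{ji}=S_{ij}$ and the definition of $\omega_{ij}$. For the remaining braid relation, expansion gives
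\begin{align*}
H_1H_2H_1-H_2H_1H_2={}&(r_{13}r_{21}+r_{12}r_{23}-r_{23}r_{13})\Phi_1+(r_{12}r_{13}-r_{13}r_{32}-r_{23}r_{12})\Phi_2\\
&+r_{13}(Z_{12}-Z_{23})+(r_{13}r_{21}+r_{12}r_{23})r_{12}-(r_{13}r_{32}+r_{23}r_{12})r_{23}.
\end{align*}
Since $Z$ is central and symmetric, $r_{13}Z_{12}=Z_{32}r_{13}=r_{13}Z_{23}$. The other terms cancel by \eqref{ra}--\eqref{rc}. The same computation applies to $H_i$ and $H_{i+1}$, so we have a $\hW_n$--module.

Finally, $H_wv_1\in v_w+\sum_{|u|<|w|}Qv_u$. Hence the $H_w$ are independent over $P$.
\end{proof}

\begin{proposition}\label{cycbasis}
$W_n$ is a free left $B$--module with basis $\{X^\mu H_w:0\le\mu_j<\ell,\ w\in\sym_n\}$.
\end{proposition}

\begin{proof}
Let $J$ be the ideal of $\hW_n$ generated by $f_1$. Let $M_{(j)}$ be the sum of the spaces $X^\mu\cH$, over the monomials in $X_1,\dots,X_j$ with all exponents less than $\ell$. We must show that $\hW_n=M_{(n)}\oplus J$.

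Put $g_j=H_{j-1}\cdots H_1f_1$. The element $f_1$ commutes with $P$ and with $H_2,\dots,H_{n-1}$, and $\hW_n=P\cH$. Therefore
\begin{equation}\label{J}
J=\sum_{j=1}^nPg_j\cH.
\end{equation}
By \eqref{bern}, we have $H_jM_{(j)}\subseteq M_{(j+1)}$ and $H_jX_j^\ell\in X_{j+1}^\ell(H_j-S_j)+M_{(j+1)}$. Induction on $j$ shows that $g_j\in X_j^\ell\cH^\times+M_{(j)}$. So there is an element $F\in X_n^\ell+M_{(n)}$ with $F\cH=g_n\cH$.

We now use induction on $n$. The case $n=1$ is division by a monic polynomial. For $n\ge2$, let $W'\cong\hW_{n-1}\otimes A$ be the subalgebra generated by $B$, $X_1,\dots,X_{n-1}$ and $H_1,\dots,H_{n-2}$. It commutes with $X_n$. By induction, $W'=M'\oplus J'$, where $J'$ is the ideal of $W'$ generated by $f_1$, and $M'$ is the sum of the spaces $X^\mu BH_w$ with $w\in\sym_{n-1}$ and $\mu\in\{0,\dots,\ell-1\}^{n-1}$.

By Proposition \ref{pbw}, $\hW_n$ is a free left $W'$--module on the elements $X_n^aH_u$, where $a\ge0$ and $u$ is minimal in $\sym_{n-1}u$. Thus the right ideal $I=J'\hW_n$ is homogeneous for the degree in $X_n$, and
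\begin{equation}\label{I}
\hW_n=I\oplus\bigoplus_{a\ge0}X_n^aM_{(n-1)}.
\end{equation}
The terms of \eqref{J} with $j<n$ lie in $I$. For the last term, note that $P\subseteq M'[X_n]+J'[X_n]$. Also $Bg_n=g_nB$, and $H_kg_n=g_nH_{k+1}$ for $k\le n-2$. It follows that
$$J=I+\sum_{a\ge0}\ \sum_{\mu}X_n^aX^\mu F\cH,$$
with $\mu\in\{0,\dots,\ell-1\}^{n-1}$. For $h\in\cH$, the element $X_n^aX^\mu Fh$ equals $X_n^{a+\ell}X^\mu h$ plus terms of lower degree in $X_n$. By \eqref{I} and this unitriangularity, $J/I$ is a complement to $\bigoplus_{a<\ell}X_n^aM_{(n-1)}=M_{(n)}$ in $\hW_n/I$.
\end{proof}

\begin{remark}\label{levelone}
If $\ell=1$, then $W_n\cong\cH$. This is the quantum wreath product of \cite{LNX1} with quadratic coefficients $S$ and $Z$, with the flip as automorphism and with zero derivation. By \cite[Section 3]{LNX1}, when $Z$ is invertible, our conditions on $Z$ and $S$ (apart from $*$--invariance) are necessary for that algebra to be free over $B$ on the $H_w$. For $S=0$ and $Z=1$ we obtain $A\wr\sym_n$.
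\end{remark}

\subsection{The Murphy basis in the case $A=R$}
Take $A=R$, with parameters $Z=z$, $S=\eta$, $D=\delta$ and $f$. We denote the algebras $\hW_m$ and $W_m$ by $\hK_m$ and $K_m$, and their generators by $h_i$ and $x_j$. Suppose that
$$x^2-\eta x-z=(x-\xi)(x-\xi'),\qquad f(x)=\prod_{t=1}^\ell(x-Q_t)$$
in $R[x]$. Then $\xi$ and $\xi'$ are units, and we put $\kappa=-1/\xi'$.

For a multipartition $\lambda=(\lambda^1,\dots,\lambda^\ell)$ of $m$, let $\ft^\lambda$ be the tableau filled in order along the rows of the successive components, and let $\sym_\lambda$ be its row stabilizer. For a $\lambda$--tableau $\fs$, define the permutation $d(\fs)$ by $\fs=d(\fs)\ft^\lambda$. Put
$$p_\lambda=\prod_{t=2}^\ell\ \prod_{j=1}^{|\lambda^1|+\dots+|\lambda^{t-1}|}(x_j-Q_t),\qquad
\sm_\lambda=p_\lambda\sum_{w\in\sym_\lambda}\kappa^{|w|}h_w,\qquad
\sm_{\fs,\ft}=h_{d(\fs)}\sm_\lambda h_{d(\ft)}^*.$$

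\begin{lemma}\label{murphy}
The elements $\sm_{\fs,\ft}$, for $\fs,\ft$ standard of the same shape, form a strictly cellular basis of $K_m$ with respect to dominance order. The cell modules are cyclic.
\end{lemma}

\begin{proof}
The elements $\kappa h_i$ satisfy the defining relations with $(z,\eta,\delta)$ replaced by $(q,q-1,\kappa\delta)$, where $q=-\xi/\xi'$. So we may assume that $z=q$, $\eta=q-1$ and $\kappa=1$.

If $\delta=0$, then $x_{i+1}=q^{-1}h_ix_ih_i$. Comparing Proposition \ref{cycbasis} with the basis theorem of \cite{AK} identifies $K_m$ with the Ariki--Koike algebra. The first assertion is then \cite[Theorem 3.26]{DJM}.

In general, it suffices to work over $\mathcal O=\mathbb Z[q^{\pm1},\delta,Q_1,\dots,Q_\ell]$, with indeterminate parameters, and then specialize. Over $\mathcal O[(q-1)^{-1}]$, adding $\delta/(q-1)$ to every $x_j$ and every $Q_t$ reduces us to $\delta=0$ and leaves the $\sm_{\fs,\ft}$ unchanged. So they form a cellular basis over this ring. The determinant expressing them in the basis of Proposition \ref{cycbasis} lies in $\mathcal O$, and is therefore $\pm q^a(q-1)^b$ with $b\ge0$. It is non-zero at $q=1$, $\delta=0$, by the previous paragraph, so $b=0$. Thus the $\sm_{\fs,\ft}$ form a basis over $\mathcal O$. The cellular axioms hold over $\mathcal O$ because they hold over the localization.

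Cyclicity follows from $\sm_{\fs,\ft}=h_{d(\fs)}\sm_{\ft^\lambda,\ft}$.
\end{proof}

\section{Cellularity of quantum wreath products}

\subsection{The cellularity theorem}
Let $A$ be cellular, with a parameter system $(Z,S,D,f)$. By Lemma \ref{scalars}, $Z$ acts on $\Delta^\gamma\otimes\Delta^{\gamma'}$ as a scalar, which is a unit. On $\Delta^\gamma\otimes\Delta^\gamma$, write the actions as
$$Z=z_\gamma,\qquad S=\eta_\gamma\cdot\mathrm{flip},\qquad D=\delta_\gamma\cdot\mathrm{flip}.$$
Let $f^\gamma\in R[x]$ be obtained from $f$ by replacing each coefficient with the scalar by which it acts on $\Delta^\gamma$.

\begin{theorem}\label{main}
Let $A$ be a cellular algebra over a commutative ring $R$, with a parameter system $(Z,S,D,f)$. Consider the condition
\begin{equation}\label{split}
x^2-\eta_\gamma x-z_\gamma\ \text{ and }\ f^\gamma(x)\ \text{ are products of monic linear factors in $R[x]$, for all $\gamma\in\Gamma$.}
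\end{equation}
\begin{enumerate}
\item If \eqref{split} holds, then $W_n$ is cellular for all $n\ge1$. It is strictly cellular if $A$ is strictly cellular, and cyclic cellular if $A$ is cyclic cellular.
\item If $R$ is a field and $W_n$ is cellular for some $n\ge2$, with respect to any involution, then \eqref{split} holds.
\end{enumerate}
\end{theorem}

We begin by describing the layers of a filtration of $W=W_n$. Condition \eqref{split} is not needed for this. When $A$ is a product of copies of $R$, the description is of the same kind as the isomorphism theorem for Yokonuma--Hecke algebras \cite{JPA}.

Every $X_j$ commutes with $B$, and $H_jB^\alpha=B^\alpha H_j$. So $W^\alpha=B^\alpha W$ and $\bar W^\alpha=\bar B^\alpha W$ are $*$--stable two sided ideals. Put $L^\alpha=W^\alpha/\bar W^\alpha$. For $\bi\in\alpha$, let $L(\bi)$ be the image of $B^\bi W$ in $L^\alpha$. By Proposition \ref{cycbasis}, $L^\alpha=\bigoplus_{\bi\in\alpha}L(\bi)$, and $L(\bi)$ has the $R$--basis
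\begin{equation}\label{Lbasis}
c^\bi_{\bs,\bt}X^\mu H_w\qquad(\bs,\bt\in\cT(\bi),\ 0\le\mu_j<\ell,\ w\in\sym_n).
\end{equation}
As a left $B$--module, $L(\bi)$ is a direct sum of copies of $\Delta^\bi$. We have $X_jL(\bi)\subseteq L(\bi)$. Since $H_w$ is invertible, $H_wL(\bi)=L(w\bi)$.

\begin{lemma}\label{first}
Let $\bi\in\alpha$, and suppose that $i_j=\gamma$ differs from each of $i_1,\dots,i_{j-1}$. Then $f^\gamma(X_j)L(\bi)=0$.
\end{lemma}

\begin{proof}
If $\bj\in\alpha$ has different entries in positions $k$ and $k+1$, then $\beta_k$ annihilates $L(\bj)$, by Lemma \ref{scalars}. Hence $H_kX_{k+1}=X_kH_k$ as operators on $L(\bj)$. Put $G=H_1H_2\cdots H_{j-1}$. It follows that $GX_j=X_1G$ on $L(\bi)$.

Now $GL(\bi)=L(\bi')$, where $i'_1=\gamma$. On $L(\bi')$, the element $f_1=0$ acts as $f^\gamma(X_1)$. Thus $Gf^\gamma(X_j)L(\bi)=0$, and $G$ is invertible.
\end{proof}

Fix $\alpha$, and put $\bi=\bi(\alpha)$ and $E=\Delta^\bi$. The group $\sym_\alpha$ acts on $E$ by place permutations. Let $\hK^\gamma_m$ and $K^\gamma_m$ be the algebras of Section 3.3 with parameters $(z_\gamma,\eta_\gamma,\delta_\gamma,f^\gamma)$, both taken to be $R$ when $m=0$. Put
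$$\hK_\alpha=\bigotimes_{k=1}^r\hK^{\gamma_k}_{\alpha_k},\qquad K_\alpha=\bigotimes_{k=1}^rK^{\gamma_k}_{\alpha_k}.$$
We number the generators consecutively, so that they are $x_1,\dots,x_n$ and the $h_j$ with $s_j\in\sym_\alpha$. By Proposition \ref{pbw}, we can define a linear map $\varphi:E\otimes\hK_\alpha\otimes E^*\to L(\bi)$ by
$$\varphi(c_\bs\otimes p(x)h_w\otimes c_\bt^*)=c^\bi_{\bs,w\bt}\,p(X)H_w+\bar W^\alpha\qquad(p\in R[x_1,\dots,x_n],\ w\in\sym_\alpha).$$

\begin{lemma}\label{phi}
Let $e,e'\in E$ and $y\in\hK_\alpha$.
\begin{enumerate}
\item For $b\in B$, $1\le j\le n$ and $w\in\sym_\alpha$,
\begin{align*}
b\,\varphi(e\otimes y\otimes e'^*)&=\varphi(be\otimes y\otimes e'^*),\\
X_j\,\varphi(e\otimes y\otimes e'^*)&=\varphi(e\otimes x_jy\otimes e'^*),\\
H_w\,\varphi(e\otimes y\otimes e'^*)&=\varphi(we\otimes h_wy\otimes e'^*).
\end{align*}
\item $\varphi(e\otimes y\otimes e'^*)^*=\varphi(e'\otimes y^*\otimes e^*)$.
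\item $\varphi$ induces an isomorphism from $E\otimes K_\alpha\otimes E^*$ onto the span $N$ of the elements \eqref{Lbasis} with $w\in\sym_\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
We omit the superscript $\bi$ and compute modulo $\bar W^\alpha$. The first two formulas in (1) are clear. It suffices to prove the third for a simple transposition $s_j\in\sym_\alpha$. Let $\gamma=i_j=i_{j+1}$. Since $S$, $D$ and $Z$ are fixed by $*$, \eqref{Blayer} gives
\begin{equation}\label{right}
c_{\bs,\bt}S_j\equiv\eta_\gamma c_{\bs,s_j\bt},\qquad c_{\bs,\bt}D_j\equiv\delta_\gamma c_{\bs,s_j\bt},\qquad c_{\bs,\bt}Z_j\equiv z_\gamma c_{\bs,\bt}.
\end{equation}
By \eqref{wreath}, \eqref{bern} and \eqref{right},
$$H_j\,c_{\bs,w\bt}\,p\,H_w\equiv c_{s_j\bs,s_jw\bt}\,s_j(p)H_jH_w+c_{s_j\bs,w\bt}(\eta_\gamma X_{j+1}+\delta_\gamma)\partial_j(p)H_w.$$
If $|s_jw|>|w|$, then $H_jH_w=H_{s_jw}$. Otherwise $H_jH_w=S_jH_w+Z_jH_{s_jw}$, and by \eqref{right} the first term is congruent to
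$$\eta_\gamma\,c_{s_j\bs,w\bt}\,s_j(p)H_w+z_\gamma\,c_{s_j\bs,s_jw\bt}\,s_j(p)H_{s_jw}.$$
In both cases the total is $\varphi(c_{s_j\bs}\otimes h_jph_w\otimes c_\bt^*)$, by the relations of $\hK_\alpha$. This proves (1).

Part (2) follows from (1), because
$$(c_{\bs,w\bt}\,pH_w)^*\equiv H_{w^{-1}}\varphi(c_{w\bt}\otimes p\otimes c_\bs^*)=\varphi(c_\bt\otimes h_{w^{-1}}p\otimes c_\bs^*).$$

For (3), consider the set of $y$ with $\varphi(E\otimes y\otimes E^*)=0$. By (1), it is a left ideal of $\hK_\alpha$. By (1) and Lemma \ref{first}, it contains $f^{\gamma_k}(x_j)\hK_\alpha$ whenever $j$ is the first position at which $\gamma_k$ occurs in $\bi$. So it contains the kernel of $\hK_\alpha\to K_\alpha$. The induced map sends the basis of $E\otimes K_\alpha\otimes E^*$ given by Proposition \ref{cycbasis} bijectively onto the stated basis of $N$.
\end{proof}

Let $\cR_\alpha$ be the set of minimal representatives of the cosets $u\sym_\alpha$.

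\begin{lemma}\label{layer}
The map $(y_{u,v})\mapsto\sum H_uy_{u,v}H_v^*$ is an isomorphism from $\bigoplus_{u,v\in\cR_\alpha}N$ onto $L^\alpha$.
\end{lemma}

\begin{proof}
Each permutation is uniquely a product $wv^{-1}$ with $w\in\sym_\alpha$ and $v\in\cR_\alpha$, and then $H_{wv^{-1}}=H_wH_v^*$. So $L(\bi)=\bigoplus_vNH_v^*$, by \eqref{Lbasis}. The unit $H_u$ maps $L(\bi)$ isomorphically onto $L(u\bi)$, and $u\mapsto u\bi$ is a bijection from $\cR_\alpha$ to $\alpha$.
\end{proof}

Let $\hW_\alpha$ be the subalgebra of $\hW_n$ generated by $P$ and the $H_w$ with $w\in\sym_\alpha$. Applying $*$ to Proposition \ref{pbw} shows that $\hW_n$ is a free right $\hW_\alpha$--module on $\{H_u:u\in\cR_\alpha\}$. By Lemma \ref{phi}, $E\otimes K_\alpha$ is a $\hW_\alpha$--$K_\alpha$ bimodule. Hence $E\otimes\Omega$ is a $\hW_\alpha$--module for every left $K_\alpha$--module $\Omega$, with
\begin{equation}\label{action}
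b\mapsto b\otimes1,\qquad X_j\mapsto1\otimes x_j,\qquad H_w\mapsto w\otimes h_w.
\end{equation}

Now assume \eqref{split} and fix the factorizations. We define a cell datum for $W$. Let $\Lambda$ be the set of tuples $\blam=(\lambda_1,\dots,\lambda_r)$ of multipartitions with $\ell$ components each, of total size $n$. Put $\alpha(\blam)=(|\lambda_1|,\dots,|\lambda_r|)$. Declare $\blam\ge\bmu$ if $\alpha(\blam)>\alpha(\bmu)$, or if $\alpha(\blam)=\alpha(\bmu)$ and $\lambda_k$ dominates $\mu_k$ for every $k$.

Regarding $\blam$ as a multipartition with $r\ell$ components, we have standard $\blam$--tableaux, permutations $d(\fs)$, and the row stabilizer $\sym_\blam\subseteq\sym_\alpha$, where $\alpha=\alpha(\blam)$. A standard $\blam$--tableau is uniquely $\fs=u\fs'$, where $u\in\cR_\alpha$ and $\fs'$ is standard with $d(\fs')\in\sym_\alpha$. Moreover $H_{d(\fs)}=H_uH_{d(\fs')}$.

Let $p_\blam$ be the product of the polynomials $p_{\lambda_k}$ for the algebras $K^{\gamma_k}_{\alpha_k}$, each in its own block of variables. For $w=(w_1,\dots,w_r)\in\sym_\alpha$, put $\kappa(w)=\prod_k\kappa_{\gamma_k}^{|w_k|}$. By Lemma \ref{murphy}, $K_\alpha$ has the cellular basis
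$$\sm_{\fs',\ft'}=h_{d(\fs')}\sm_\blam h_{d(\ft')}^*,\qquad\text{where}\quad\sm_\blam=p_\blam(x)\sum_{w\in\sym_\blam}\kappa(w)h_w.$$
Denote its cell modules by $\Omega^\blam$. They are cyclic, with bases $\{\sm_{\fs'}\}$.

Let $\cT(\blam)$ be the set of pairs $(\fs,\bs)$, with $\fs$ a standard $\blam$--tableau and $\bs\in\cT(\bi(\alpha))$. Define
\begin{equation}\label{basis}
y^\blam_{\bs,\bt}=p_\blam(X)\sum_{w\in\sym_\blam}\kappa(w)\,c^{\bi(\alpha)}_{\bs,w\bt}H_w,\qquad
m^\blam_{(\fs,\bs),(\ft,\bt)}=H_{d(\fs)}\,y^\blam_{\bs,\bt}\,H_{d(\ft)}^*.
\end{equation}

\begin{proposition}\label{cellbasis}
The elements $m^\blam_{(\fs,\bs),(\ft,\bt)}$ form a cellular basis of $W$, which is strict if the basis of $A$ is strict. The cell modules are
$$C^\blam\cong\hW_n\otimes_{\hW_\alpha}\bigl(\Delta^{\bi(\alpha)}\otimes\Omega^\blam\bigr),\qquad\alpha=\alpha(\blam).$$
\end{proposition}

\begin{proof}
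The image of $y^\blam_{\bs,\bt}$ in $L^\alpha$ is $\varphi(c_\bs\otimes\sm_\blam\otimes c_\bt^*)$. Write $\fs=u\fs'$ and $\ft=v\ft'$. By Lemma \ref{phi}, parts (1) and (2), the image of $m^\blam_{(\fs,\bs),(\ft,\bt)}$ is
\begin{equation}\label{image}
H_u\,\varphi\bigl(d(\fs')c_\bs\otimes\sm_{\fs',\ft'}\otimes(d(\ft')c_\bt)^*\bigr)\,H_v^*.
\end{equation}
Since $\sym_\alpha$ permutes the basis of $E$, Lemmas \ref{phi}(3) and \ref{layer} show that the elements \eqref{image} with $\alpha(\blam)=\alpha$ form a basis of $L^\alpha$. By downward induction on $\alpha$, the elements \eqref{basis} form a basis of $W$, and those with $\alpha(\blam)>\alpha$ span $\bar W^\alpha$. Consequently, the span $\bar W^\blam$ of those indexed by $\bmu>\blam$ is the inverse image in $W^\alpha$ of
$$\sum_{u,v}H_u\,\varphi(E\otimes\bar K_\alpha^\blam\otimes E^*)\,H_v^*.$$

Next we check the multiplication rule. Let $a\in\hW_n$, and write $aH_u=\sum_{u'\in\cR_\alpha}H_{u'}a_{u'}$ with $a_{u'}\in\hW_\alpha$. By Lemma \ref{phi}(1), each $a_{u'}$ acts on $E\otimes K_\alpha\otimes E^*$ as a sum of operators $\theta\otimes y\otimes1$, where $\theta\in\operatorname{End}_R(E)$ and $y\in K_\alpha$ acts by left multiplication. Apply the multiplication rule of $K_\alpha$ to \eqref{image}. We find that, modulo $\bar W^\blam$, the product $a\,m^\blam_{(\fs,\bs),(\ft,\bt)}$ is a linear combination of basis elements with the same $\blam$ and the same $(\ft,\bt)$. The coefficients are those for the action of $a$ on the basis $\{H_u\otimes d(\fs')c_\bs\otimes\sm_{\fs'}\}$ of the induced module. They do not depend on $(\ft,\bt)$. This proves the multiplication rule and identifies the cell module.

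Finally, $p_\blam(X)$ is invariant under $\sym_\blam$, so by \eqref{bern} it commutes with $H_w$ for $w\in\sym_\blam$. Also $\kappa(w^{-1})=\kappa(w)$. Hence
$$(y^\blam_{\bs,\bt})^*\equiv p_\blam(X)\sum_w\kappa(w)H_{w^{-1}}c_{w\bt,\bs}=p_\blam(X)\sum_w\kappa(w)\,c_{\bt,w^{-1}\bs}H_{w^{-1}}=y^\blam_{\bt,\bs}$$
modulo $\bar W^\alpha$, with equality if the basis of $A$ is strict. The involution axiom follows.
\end{proof}

\begin{proof}[Completion of the proof of Theorem \ref{main}]
For (1), only cyclicity remains. Let $e_k$ generate $\Delta^{\gamma_k}$. Then $e=\bigotimes_ke_k^{\otimes\alpha_k}$ generates $E$ over $B$ and is fixed by $\sym_\alpha$. Let $m$ generate $\Omega^\blam$. By \eqref{action}, the $\hW_\alpha$--submodule generated by $e\otimes m$ contains $e\otimes\Omega^\blam$, and therefore equals $E\otimes\Omega^\blam$. So the induced module $C^\blam$ is cyclic.

For (2), fix $\gamma$. Let $\xi$ be a root of $x^2-\eta_\gamma x-z_\gamma$ and $Q$ a root of $f^\gamma$, both in an algebraic closure $\bar R$. Since $\xi(\xi-\eta_\gamma)=z_\gamma\ne0$, the rules
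$$h_j\mapsto\xi,\qquad x_1\mapsto Q,\qquad(\xi-\eta_\gamma)x_{j+1}=\xi x_j+\delta_\gamma$$
define a one dimensional representation of $K^\gamma_n$ over $\bar R$. Apply \eqref{action} to the orbit of $(\gamma,\dots,\gamma)$. It makes $(\Delta^\gamma)^{\otimes n}\otimes\bar R$ a $W$--module, on which $H_j$ acts as $\xi s_j$ and $X_1$ acts as $Q$.

Choose a simple $A$--submodule $L\subseteq\Delta^\gamma$. It is absolutely simple, so $L^{\otimes n}\otimes\bar R$ is a simple module for $W\otimes\bar R$. If $W$ is cellular, then this module is defined over $R$, so every element of $W$ has trace in $R$ on it. Choose $a\in A$ acting on $L$ as an idempotent of rank one. The traces of $a^{\otimes n}H_1$ and $a^{\otimes n}X_1$ are $\xi$ and $Q$. Hence $\xi,Q\in R$.
\end{proof}

\begin{remark}
The order on $\Lambda$ is not the $\Gamma$--dominance order used in \cite{GG} for $A\wr\sym_n$, and we make no claim about that order in the deformed case.
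\end{remark}

\begin{remark}
The invertibility of $Z$ cannot be dropped. Let $R$ be a field and $A=Re_1\oplus Re_2$, with orthogonal idempotents $e_1,e_2$. Take $n=2$, $S=0$ and $Z=e_1\otimes e_1+e_2\otimes e_2$. Then $\cH$ has a four dimensional block with Cartan matrix $\left(\begin{smallmatrix}1&1\\1&1\end{smallmatrix}\right)$. A cellular algebra has a non-singular Cartan matrix, by \cite[Section 3]{GL}.
\end{remark}

\subsection{The structure of the cell modules}
We continue to assume \eqref{split}.

\begin{proposition}\label{form}
There are units $\zeta_u\in R$, for $u\in\cR_\alpha$, such that the bilinear form on $C^\blam$ is given by
$$\langle H_u\otimes e\otimes m,\ H_v\otimes e'\otimes m'\rangle=\begin{cases}\zeta_u\langle e,e'\rangle\langle m,m'\rangle&\text{if }u=v,\\0&\text{otherwise.}\end{cases}$$
\end{proposition}

\begin{proof}
We compute the products $NH_u^*H_vN$ in $L^\alpha$. For $\bj\in\alpha$ with $\bj\ne\bi$, we have $B^\bi B^\bj\subseteq B^\bi\cap B^\bj\subseteq\bar B^\alpha$. Hence $N\,L(\bj)=0$. Since $H_u^*H_vN\subseteq L(u^{-1}v\bi)$, the product vanishes unless $u=v$.

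Suppose that $u=s_ju'$ with $|u'|<|u|$. Then $u'\in\cR_\alpha$, and $u'\bi$ has different entries in positions $j$ and $j+1$. By Lemma \ref{scalars}, $H_j^2$ acts on $L(u'\bi)$ as a unit of $R$. By induction, $H_u^*H_u$ acts on $L(\bi)$ as a unit $\zeta_u\in R$.

Finally, the form on $E$ is $\sym_\alpha$--invariant, so the definition of $\varphi$ and Lemma \ref{phi}(1) give
$$\varphi(e_1\otimes y\otimes e^*)\,\varphi(e'\otimes y'\otimes e_2^*)=\langle e,e'\rangle\,\varphi(e_1\otimes yy'\otimes e_2^*).$$
The formula now follows from \eqref{image}.
\end{proof}

Together with the results of \cite{GL} recalled in Section 2.1, this gives the following.

\begin{corollary}
Let $R$ be a field. The simple $W_n$--modules are indexed by those $\blam\in\Lambda$ such that, for every $k$ with $\lambda_k$ non-empty, $\gamma_k$ indexes a simple $A$--module and $\lambda_k$ indexes a simple $K^{\gamma_k}_{|\lambda_k|}$--module. The algebra $W_n$ is semisimple if and only if $A$ and all the $K_\alpha$ are semisimple.
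\end{corollary}

\subsection{Examples}

\begin{example}\emph{Wreath products.}
Take $Z=1$, $S=D=0$ and $f=x$. Condition \eqref{split} always holds. So $A\wr\sym_n$ is cellular, strictly cellular or cyclic cellular whenever $A$ is, over any commutative ring.
\end{example}

\begin{example}\emph{Symmetric algebras.}
Suppose that $A$ is cellular and has a $*$--invariant symmetrizing trace, with dual bases $\{b\}$ and $\{b^\vee\}$. Then $t=\sum b\otimes b^\vee$ is a teleporter fixed by $*$. It acts on $\Delta^\gamma\otimes\Delta^\gamma$ as $k_\gamma\cdot\mathrm{flip}$ for some $k_\gamma\in R$.

The parameters $(1,0,t,f)$ give the cyclotomic wreath product algebras of \cite{Savage}. They are cellular when the $f^\gamma$ split. The parameters $(1,\eta t,0,f)$, with $\eta\in R$ and $f(0)$ invertible, give the quantum cyclotomic wreath algebras of \cite{RS}. They are cellular when the polynomials $x^2-\eta k_\gamma x-1$ also split. For $f$ with scalar coefficients, these are the cases that overlap with \cite{MS}.
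\end{example}

\begin{example}\emph{Generalized Hu algebras.}
Let $R$ be a field of characteristic different from $2$, and let $q\in R^\times$ satisfy $\prod_{i=0}^{2m-1}(1+q^i)\ne0$. Let $A=\cH_q(\sym_m)$. With its Murphy basis, $A$ is strictly and cyclic cellular.

We use the following facts from \cite{Hu} and \cite[Corollary 7.3.2]{LNX2}, as collected in \cite[Sections 2.4 and 2.5]{HL}. The Hu algebra is generated by $A\otimes A$ and a unit $h$ such that $hy=\sigma(y)h$ for $y\in A\otimes A$. The element $z_m=h^2$ is a central unit of $A\otimes A$. For each cell module $\Delta^\lambda$, it acts on $\Delta^\lambda\otimes\Delta^\lambda$ by a square in $R$. The involution of $A\otimes A$ extends to an anti-automorphism fixing $h$.

It follows that $z_m$ is fixed by $\sigma$ and by $*$. The \emph{generalized Hu algebra} $\cH_q(\sym_m)\wr\cH(n)$ is the quantum wreath product with $S=0$ and $Z=z_m$. By Remark \ref{levelone}, it is $W_n$ for the parameters $(z_m,0,0,x)$, and \eqref{split} holds.
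\end{example}

\begin{corollary}\label{hu}
Under these hypotheses on $R$ and $q$, the generalized Hu algebra $\cH_q(\sym_m)\wr\cH(n)$ is strictly cellular and cyclic cellular for every $n\ge2$.
\end{corollary}

Cellularity for $n=2$ is \cite[Theorem A]{HL}. Our basis \eqref{basis} is of Murphy type, and we do not assert that it agrees with the basis proposed in \cite{HL}.

\section{Cellular wreath products of non-cellular algebras}

The goal of this section is the following result.

\begin{theorem}\label{converse}
Let $R$ be a field of characteristic zero and let $n\ge2$. There is a finite dimensional local $R$--algebra $A$ with involution such that $A\wr\sym_n$ is cellular for the induced involution, while $A$ is not cellular for any involution.
\end{theorem}

For an integer $N\ge1$, put
$$A=R\langle x,y\rangle/(x^{2N+1},\ y^2,\ xy+yx,\ x^2y),\qquad x^*=x,\quad y^*=y.$$
We grade $A$ by $\deg x=1$ and $\deg y=N$. It has the homogeneous basis $\mathcal B=\{1,x,\dots,x^{2N},y,xy\}$. The involution negates $xy$ and fixes the other elements of $\mathcal B$.

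\begin{lemma}\label{notcell}
$A$ is not cellular for any involution.
\end{lemma}

\begin{proof}
Suppose that $A$ is cellular, and let $\Delta$ be a cell module of dimension $d$. Left multiplication by $x$ has two Jordan blocks on $A$, and hence at most two on the subquotient $\Delta\otimes\Delta^*$. The same holds for right multiplication. Therefore $d\le2$.

If $d=2$, then $x$ acts as a single nilpotent Jordan block on each of $\Delta$ and $\Delta^*$. The map $a\mapsto xa-ax$ then has rank $2$ on $\Delta\otimes\Delta^*$. This is impossible, because it has rank $1$ on $A$.

So all cell modules have dimension one. The involution is then unipotent, and hence is the identity. This forces $A$ to be commutative, which it is not.
\end{proof}

For a finite dimensional $R\sym_n$--module $M$, let $[M]$ be the bimodule $M\otimes M^*$ with the involution $a\otimes b^*\mapsto b\otimes a^*$. Let $[M]^-$ be the same bimodule with the negative of this involution. We say that a bimodule with involution is of \emph{cell type} if it is a direct sum of bimodules $[M]$. Let $F$ be the regular module.

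\begin{lemma}\label{absorb}
If $F\cong M\oplus M'$, then $[M]^-\oplus[M]\oplus[F]\oplus[F]\cong[M'\oplus M\oplus M]\oplus[M']$.
\end{lemma}

\begin{proof}
We have $[M_1\oplus M_2]\cong[M_1]\oplus[M_2]\oplus\{M_1,M_2\}$, where $\{M_1,M_2\}=(M_1\otimes M_2^*)\oplus(M_2\otimes M_1^*)$ and the involution exchanges the two summands. Also $\{M,M\}\cong[M]\oplus[M]^-$. So both sides are isomorphic to
$$[M]^-\oplus[M]^{\oplus3}\oplus[M']^{\oplus2}\oplus\{M,M'\}^{\oplus2}.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{converse}]
The algebra $A\wr\sym_n$ is graded, and its part of degree zero is $R\sym_n$. It suffices to show that, for large $N$, each homogeneous component is an $R\sym_n$--bimodule of cell type. Indeed, order the summands $[M]$ by degree, with distinct summands of equal degree incomparable. Elements of positive degree raise the degree, so bases of the modules $M$ then give a cellular basis.

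Let $\alpha$ be an $\sym_n$--orbit in $\mathcal B^n$. Its \emph{type} is the partition of $n$ formed by the multiplicities of its entries. Call $\alpha$ \emph{negative} if $xy$ occurs an odd number of times, and \emph{positive} otherwise. Call it \emph{free} if its type is $(1^n)$.

Let $V_\alpha$ be the span of the elements $b\pi$, with $b\in\alpha$ regarded as a simple tensor and $\pi\in\sym_n$. Each homogeneous component is a direct sum of bimodules $V_\alpha$. If $G$ is the stabilizer of some $b\in\alpha$, then $V_\alpha\cong R\sym_n\otimes_{RG}R\sym_n$. The group $G$ is conjugate to a Young subgroup, so its simple modules are absolutely simple and carry invariant symmetric forms. Hence
$$V_\alpha\cong\bigoplus_M[M]\quad\text{if $\alpha$ is positive},\qquad V_\alpha\cong\bigoplus_M[M]^-\quad\text{if $\alpha$ is negative},$$
where $M$ runs over the modules induced from the simple $G$--modules. There are at most $n!$ of these. Each is a direct summand of $F$, and they depend only on the type of $\alpha$. For a free positive orbit, $V_\alpha\cong[F]$.

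By Lemma \ref{absorb}, it is now enough to assign to each negative orbit one positive orbit of the same type and degree, together with $2\cdot n!$ free positive orbits of the same degree, so that no orbit is assigned twice.

Fix a degree $d$ in which a negative orbit occurs. Then
$$N+1\le d\le2N(n-1)+N+1.$$
All constants below depend only on $n$. The only possible negative orbit of type $(n)$ is that of $(xy,\dots,xy)$, and we pair it with the orbit of $(x^{N+1},\dots,x^{N+1})$.

Now let $a=(a_1,\dots,a_k)$ be a type with $k\ge2$ parts. There are $O(N^{k-2})$ negative orbits of type $a$ and degree $d$. For one of the $k$ distinct entries is $xy$, and once $k-2$ more are chosen, the degree leaves at most two choices for the last.

Suppose that such a negative orbit exists, or that $a=(1^n)$. Then the equation $\sum_ia_ie_i=d$ has an integer solution. Its integer solutions form a translate of a lattice of rank $k-1$ that depends only on $a$. The real solution $e_1=\dots=e_k=d/n$ lies in the cube $[0,2N]^k$, at distance at least $(N-1)/n$ from the boundary. So for large $N$ the cube contains at least $cN^{k-1}$ integer solutions, for some $c>0$. All but $O(N^{k-2})$ of them have distinct coordinates. Each of these gives a positive orbit of type $a$ and degree $d$, in which $x^{e_i}$ occurs $a_i$ times, and each orbit arises from at most $k!$ solutions.

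Thus, for large $N$, the positive orbits outnumber the negative ones in every type with $k\ge2$ parts that has a negative orbit of degree $d$. Moreover, there are at least $c'N^{n-1}$ free positive orbits of degree $d$, for some $c'>0$, against $O(N^{n-2})$ negative orbits of degree $d$ in all. The required assignment therefore exists once $N$ is large. Together with Lemma \ref{notcell}, this proves the theorem.
\end{proof}

\end{document}
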